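# The exact range of positivity, and the size, of smoothed Möbius sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramaré and Zuniga-Alterman proved that $\sum_{n\le X,(n,q)=1}\mu(n)n^{-\sigma}\log^k(X/n)$ is non-negative for $\sigma\ge1$ and integers $k\ge1$, and gave an upper bound for it. We determine all real pairs $(k,\sigma)$, $k\ge0$, for which non-negativity holds. On the line $\sigma=1$ the threshold is $k_0\approx0.1133$. We also replace the upper bound by a two-sided estimate that is uniform in $q$ and $\sigma$, and we find the optimal asymptotic constants for every real $k\ge0$.

## 1. Introduction

Throughout, $L=\log X$, $c=1.00303$, $x^\pm=\max(\pm x,0)$, and
$$\Sigma_{q,k}(X;\sigma)=\sum_{n\le X,\ (n,q)=1}\frac{\mu(n)}{n^\sigma}\log^k\frac Xn,\qquad m(X)=\sum_{n\le X}\frac{\mu(n)}n .$$

### Known results

Ramaré [R1] asked whether $\Sigma_{q,1}(X;1)$ is always non-negative. In [R2] he proved this, together with the upper bound $cq/\varphi(q)$. Ramaré and Zuniga-Alterman [RZ, Theorem 1.2] then showed that, for **integers** $k\ge1$ and all $\sigma\ge1$, $X\ge1$,
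$$0\le\Sigma_{q,k}(X;\sigma)\le c\,\frac q{\varphi(q)}\bigl(k+(\sigma-1)L\bigr)L^{k-1},\tag{1.1}$$
where $c$ may be replaced by $1$ if $k\ge2$. This is the theorem we improve.

Daval [D2] has sharpened the asymptotic formulae of [RZ]. Zuniga-Alterman [Z], using [CH] and [D1], gave asymptotic formulae at $\sigma=1$ for all integers $k\ge0$. He also proved non-negativity, for integers $k\ge1$, with the sum-of-divisors function in the denominator. His error terms are very good for fixed $q$, but they carry factors $\prod_{p\mid q}(1-p^{-\theta})^{-1}$ with $\theta<1$. For $k=0$, Ramaré [R2] has bounds of the shape $Cq/(\varphi(q)\log(X/q))$, which need $q<X$. To my knowledge, (1.1) is still the best result on the sign of $\Sigma_{q,k}$ and on its size uniformly in $q$.

### New results

For real $k\ge0$ and a real multiplicative function $f$, put
$$F_k(X;\sigma)=\sum_{n<X}\frac{\mu(n)}{n^\sigma}\log^k\frac Xn,\qquad F_k(X)=F_k(X;1),\qquad S_k(X)=\sum_{n<X}\frac{\mu(n)f(n)}n\log^k\frac Xn .$$
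The strict inequality $n<X$ matters only when $k=0$, and bounds valid for all $X$ pass to $n\le X$ by taking right limits. The sum $\Sigma_{q,k}$ corresponds to $f=f_{q,\sigma}$, where $f_{q,\sigma}(n)=n^{1-\sigma}\mathbf 1_{(n,q)=1}$.

**Theorem 1.** *For real $k\ge0$ and real $\sigma$, the following are equivalent.*

* *(a) $\Sigma_{q,k}(X;\sigma)\ge0$ for all $q\ge1$ and $X\ge1$.*
* *(b) $\sigma\ge1$, $F_k(14;\sigma)\ge0$ and $F_k(33;\sigma)\ge0$.*

*In particular, (a) holds for all $\sigma\ge1$ if and only if $k\ge k_0\approx0.1133$, the unique positive root of $F_k(33)=0$. It holds for all $k\ge0$ if and only if $\sigma\ge\sigma_0\approx1.0676$, the unique root $\sigma\ge1$ of $\sum_{n\le13}\mu(n)n^{-\sigma}=0$. For $k\ge k_0$, we have $S_k(X)\ge0$ whenever $f(p)\le1$ for all primes $p$.*

Now assume $0\le f(p)\le1$, and define
$$g(n)=\prod_{p\mid n}(1-f(p)),\qquad G(X)=\sum_{n<X}\frac{g(n)}n,$$
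$$T_k(X)=k\sum_{n<X}\frac{g(n)}n\log^{k-1}\frac Xn,\qquad R_k=\frac{S_k(X)}{G(X)L^{k-1}}.$$

**Theorem 2.** *Let $X>1$ and $0\le f(p)\le1$. Put $c_k=c$ for $1\le k<1.05$ and $c_k=1$ for $k\ge1.05$.*

*(i) For real $k\ge1$,*
$$0.974\,T_k(X/5)\le S_k(X)\le c_kT_k(X).$$
*If $f=f_{q,\sigma}$ with $\sigma\ge1$, then*
$$T_k(X)\le\prod_{p\mid q}(1-p^{-\sigma})^{-1}\,\bigl(k+(\sigma-1)L\bigr)L^{k-1}.\tag{1.2}$$

*(ii) Put $\vartheta=0.97L/(L+2)$. Then*
$$\vartheta\le R_k\le c_kk\quad(k\ge1),\qquad R_k\ge(k-k_0)\vartheta\quad(k_0\le k\le1),$$
$$R_k\le c+0.38(1-k)\quad(0\le k\le1),\qquad R_0\ge-0.6 .$$

Part (i) contains (1.1) and sharpens both of its sides. Part (ii) gives, for **all** $q\ge1$ and $X>1$,
$$-0.6\le\frac{\varphi(q)}q\,\log X\sum_{n\le X,\ (n,q)=1}\frac{\mu(n)}n\le1.39 .$$

**Theorem 3.** *Fix $k\ge0$, let $X\to\infty$, and let $f$ range over the multiplicative functions with $0\le f(p)\le1$. If $k>0$, then*
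$$\inf_fR_k\to\min(1,k),\qquad\sup_fR_k\to\max(1,k).$$
*If $k=0$, the two limits are $-A$ and $1+A$, where $A=\int_1^\infty m^-(t)\,dt/t>0$. The limits are the same if $f$ ranges only over the functions $f_{q,1}$. For $k\ge1$, we have $S_k(X)\sim T_k(X)$ uniformly in $f$.*

## 2. Preliminaries

Write $\check m=F_1$, $a(v)=m(e^v)$ and $b(v)=\check m(e^v)=\int_0^va$. We use the following known estimates:
$$0\le\check m(x)\le c\qquad(x\ge1),\tag{2.1}$$
$$|m(x)|\le\frac1{2\sqrt x}\qquad(3\le x\le7.7\cdot10^9),\tag{2.2}$$
$$|m(x)|\le\min\Bigl(\frac{0.0131}{\log x},\frac{363}{\log^2x}\Bigr)\quad(x\ge97063),\qquad|\check m(x)-1|\le\frac{0.162}{\log^2x}\quad(x\ge3),\tag{2.3}$$
$$\psi(x)\le1.04x,\qquad\sum_{n\le x}\frac{\Lambda(n)}n\le\log x\qquad(x\ge1).\tag{2.4}$$
Here (2.1) is [R2, Corollary 1.10]. The bound (2.2) is Helfgott's computation [He], also recorded in [D1]. The bounds (2.3) are [D1, Theorems A and B]. For (2.4), see [RS] and [RZ, Theorem 1.3]. Since $|m|\le1$, we also have $b(v)\le v$.

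All other numerical input is direct evaluation involving $\mu(n)$ for $n\le400$. Between consecutive integers $m$ is constant and $\check m$ is monotone, so only integers need to be checked.

| Function | Range | Minimum attained at | Lower bound |
|---|---|---|---|
| $m$ | $[1,5)$ | 3 | $1/6$ |
| $m$ | $[5,13)$ | 5 | $-0.034$ |
| $m$ | $[13,14)$ | 13 | $-0.0774$ |
| $m$ | $[14,21)$ | 19 | $-0.051$ |
| $m$ | $[21,31)$ | 30 | $-0.031$ |
| $m$ | $[31,33)$ | 31 | $-0.0628$ |
| $m$ | $[33,115)$ | 114 | $-0.035$ |
| $m$ | $[115,202)$ | 199 | $-0.031$ |
| $m$ | $[202,400]$ | 202 | $-0.021$ |
| $\check m$ | $[5,17]$ | 6 | $0.974$ |
| $\check m$ | $[17,37]$ | 35 | $0.99703$ |
| $\check m$ | $[37,400]$ | 87 | $0.998$ |

Together with (2.3), this gives
$$\check m(x)\ge\log2\quad(x\ge2),\qquad\check m(x)\ge0.89\quad(x\ge3),\qquad\check m(x)\ge0.974\quad(x\ge5).\tag{2.5}$$

We need three standard identities. If $W$ is absolutely continuous and $W(0)=0$, then
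$$\sum_{n<X}\frac{\mu(n)}nW\Bigl(\log\frac Xn\Bigr)=\int_0^La(v)W'(L-v)\,dv.\tag{2.6}$$
For $\beta>0$, the beta integral gives
$$S_{k+\beta}(X)=\frac{\Gamma(k+\beta+1)}{\Gamma(k+1)\Gamma(\beta)}\int_0^LS_k(e^v)(L-v)^{\beta-1}dv.\tag{2.7}$$
Finally $\mu f=\mu*g$, so
$$\sum_{n<X}\frac{\mu(n)f(n)}{n^\sigma}\log^k\frac Xn=\sum_{d<X}\frac{g(d)}{d^\sigma}F_k(X/d;\sigma).\tag{2.8}$$

We have $g\ge0$ whenever all $f(p)\le1$. Taking $f(n)=n^{\sigma-\sigma'}\mathbf 1_{(n,q)=1}$ in (2.8), and then using (2.7), we obtain the following.

**Monotonicity.** *If $F_k(X;\sigma)\ge0$ for all $X$, then statement (a) holds at every $(k',\sigma')$ with $k'\ge k$ and $\sigma'\ge\sigma$.*

## 3. Small exponents on the line $\sigma=1$

The first lemma interpolates between a lower bound for $m$ and a lower bound for $\check m$.

**Lemma 4.** *Let $0\le k<1$, $X\ge5$, $0<\delta\le0.03$, $M>0$ and $h=\delta/M\le L$. Suppose that $\check m(X)\ge c-\delta$ and that $m\ge-M$ on $[Xe^{-h},X)$. Then*
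$$F_k(X)\ge k(L-0.47)^{k-1}-Mh^k .$$

*Proof.* The case $k=0$ is immediate. For $k>0$, the function $w(v)=k(L-v)^{k-1}$ is increasing and convex. By (2.6) and integration by parts,
$$F_k(X)=w(0)b(L)+\int_0^L\bigl(b(L)-b(v)\bigr)w'(v)\,dv .$$
Put $\beta=c-\delta$. The hypotheses and the bound $b(v)\le\min(v,c)$ give
$$b(L)-b(v)\ge(\beta-v)^+-\min\bigl(\delta,M(L-v)\bigr).$$
Inserting this and $b(L)\ge\beta$, we get
$$F_k(X)\ge\int_0^\beta w(v)\,dv+\delta w(0)-Mh^k .$$
By Jensen's inequality, the first two terms sum to at least $c\,w(\beta^2/(2c))\ge w(0.47)$. ∎

**Proposition 5.** *Let $0\le k<1$ and $u=(1-9k)^+$. Then $F_k(X)\ge-0.034u$ on $[5,11]$, and $F_k(X)\ge-0.051u$ on $[17,30]\cup[37,\infty)$.*

*Proof.* For $X\le1900$, apply Lemma 4 with the parameters below. Its hypotheses follow from the table in §2, and from (2.2) and (2.3) beyond 400. We put $B=\frac19(\log X_2-0.47)^{-1}$ in the first two rows and $B=\frac19(\log X_2-0.47)^{-8/9}$ in the others.

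| $[X_1,X_2]$ | $\delta$ | $M$ | $X_1e^{-h}>$ | $Mh^{1/9}<$ | $B>$ |
|---|---|---|---|---|---|
| $[5,11]$ | 0.03 | 0.034 | 2 | 0.0336 | 0.0576 |
| $[17,25]$ | 0.006 | 0.051 | 15 | 0.0403 | 0.0404 |
| $[25,30]$ | 0.006 | 0.035 | 21 | 0.0288 | 0.0427 |
| $[37,40]$ | 0.0051 | 0.045 | 33 | 0.0354 | 0.0392 |
| $[40,140]$ | 0.0051 | 0.035 | 34 | 0.0283 | 0.0293 |
| $[140,280]$ | 0.0051 | 0.031 | 118 | 0.0254 | 0.0258 |
| $[280,750]$ | 0.0076 | 0.025 | 206 | 0.0220 | 0.0221 |
| $[750,1900]$ | 0.007 | 0.022 | 545 | 0.0194 | 0.0195 |

In every row $h<1$, $\ell:=L-0.47>1$ and $Mh^{1/9}<B$. If $k\ge1/9$, then $k\ell^{k-1}\ge B>Mh^k$, as required.

Suppose $k<1/9$. Convexity of $k\mapsto h^k$ gives $Mh^k\le Mu+9kB$. In the first two rows $k\ell^{k-1}\ge k/\ell\ge9kB$, so $F_k(X)\ge-Mu$. In the other rows $M\le0.045$ and
$$k\ell^{k-1}\ge k\ell^{-8/9}\Bigl(1-\frac u9\log\ell\Bigr)\ge9kB-0.0052u,$$
because $\ell^{-8/9}\log\ell\le9/(8e)$. This suffices.

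For $X\ge1900$, take $\delta=0.006$, which (2.3) allows, and $M=1/(9L)$. Then $h=0.054L$. For $t\ge X^{0.946}$, (2.2) and (2.3) give
$$|m(t)|\le\max\bigl(\tfrac12X^{-0.473},\,0.014/L\bigr)\le M.$$
Hence $F_k(X)\ge(k-\frac19)L^{k-1}\ge-0.02u$. ∎

**Lemma 6.** *The function $k\mapsto F_k(33)$ has a unique zero $k_0$ in $[0,\infty)$. We have $1/9<k_0<0.115$ and $F_{k_0}(14)>0$. For $0\le k\le1/9$, we have $F_k(33)\le-0.0627(1-9k)$.*

*Proof.* Write $F_k(N)=\sum_{n<N}\mu(n)n^{-1}e^{k\lambda_n}$, where $\lambda_n=\log\log(N/n)\le\lambda_1$. For $N=33$,
$$\lambda_1^2>1.56>1.55>\sum_{\mu(n)=-1}\lambda_n^2/n,$$
so $F_k(33)$ is strictly convex in $k\ge0$. For $N=14$,
$$\lambda_1>0.97>0.62>\sum_{\mu(n)\lambda_n<0}|\lambda_n|/n,$$
so $F_k(14)$ is increasing in $k\ge0$. The lemma now follows from the values, to five decimals,
$$F_0(33)=-0.06273,\quad F_{1/9}(33)=-0.00125,\quad F_{0.115}(33)=0.00099,\quad F_{1/9}(14)=0.00493.\qquad∎$$

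## 4. Proof of Theorem 1

Assume (a). Then $F_k(X;\sigma)\ge0$ for all $X$, in particular at $14$ and $33$. If $\sigma<1$, then for $z>1-\sigma$,
$$\int_0^\infty F_k(e^v;\sigma)e^{-zv}dv=\frac{\Gamma(k+1)}{z^{k+1}\zeta(\sigma+z)}.$$
The left side is positive and decreasing in $z$, while the right side tends to $0$ as $z\downarrow1-\sigma$. This contradiction proves (b).

Conversely, assume (b) and put $\varepsilon=\sigma-1$. In Steps 1 and 2 we suppose that
$$0\le k\le0.115,\qquad0\le\varepsilon\le0.08,\tag{4.1}$$
and prove that $F_k(X;\sigma)\ge0$ for all $X$. For $X\le5$ this follows by partial summation, since $m>0$ on $[1,5)$.

### Step 1: $X\in[5,11]\cup[17,30]\cup[37,\infty)$

Expanding $(X/n)^\varepsilon$ as in [RZ], we have
$$X^\varepsilon F_k(X;\sigma)=F_k(X)+Q_\varepsilon(X),\qquad Q_\varepsilon(X)=\sum_{j\ge1}\frac{\varepsilon^j}{j!}F_{k+j}(X).\tag{4.2}$$
By (2.1) and (2.7), $Q_\varepsilon(X)$ is non-negative and non-decreasing in $\varepsilon$. So Proposition 5 settles the case $k\ge1/9$.

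Let $k<1/9$ and $u=1-9k$. By (b) and Lemma 6, $Q_\varepsilon(33)\ge0.0627u$. Choose $\theta\in(0,\varepsilon]$ with $Q_\theta(33)=0.0627u$, and put
$$\omega(t)=\frac d{dt}\bigl[(e^{\theta t}-1)t^k\bigr]=\theta t^ke^{\theta t}\Bigl(1+k\,\frac{1-e^{-\theta t}}{\theta t}\Bigr).$$
Its series expansion shows that $\omega$ is increasing. With $\omega(0^-)=0$, (2.6) gives $Q_\theta(X)=\int_{[0,L]}b(L-t)\,d\omega(t)$. By (2.1) and (2.5), for $X\ge5$,
$$\max\bigl\{0.974\,\omega(L-\log5),\ 0.693\,\omega(L-\log2)\bigr\}\le Q_\theta(X)\le c\,\omega(L).\tag{4.3}$$
At $X=33$ this yields $\theta\le0.065u$ and $\omega(3.5)\ge0.0625u$.

The last factor in the formula for $\omega$ is non-increasing. Hence, for $0<t\le3.5$,
$$\frac{\omega(t)}{\omega(3.5)}\ge\Bigl(\frac t{3.5}\Bigr)^{(1-u)/9}e^{-0.065u(3.5-t)}\ge\min\Bigl\{\Bigl(\frac t{3.5}\Bigr)^{1/9},\,e^{-0.065(3.5-t)}\Bigr\}.$$
The minimum exceeds $0.86$ at $t=\log(17/5)$ and $0.84$ at $t=\log(5/2)$. So (4.3) gives $Q_\theta(X)\ge0.052u$ for $X\ge17$ and $Q_\theta(X)\ge0.036u$ for $X\ge5$. Proposition 5 and (4.2) complete this step.

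### Step 2: $X\in(11,17]\cup(30,37]$

Let $(N_0,N,N_1)$ be $(11,14,17)$ or $(30,33,37)$. In both cases:

* $m(N_0)<0$ and $\check m(N_0)=\max_{x\le N_0}\check m(x)$;
* $\mu(n)\le0$ for $N_0<n<N$, $\mu(N)=1$, and $\mu(n)\ge0$ for $N<n<N_1$.

Let $N_0\le x<N$, and let $\phi\in C^2[0,\log x]$ be non-negative, non-decreasing and convex. Then
$$\sum_{n\le x}\frac{\mu(n)}n\phi(\log n)\le0.\tag{4.4}$$
Indeed, the terms with $n>N_0$ are non-positive. With $V=\log N_0$, the others sum to
$$m(N_0)\phi(V)-b(V)\phi'(0)-\int_0^V\bigl(b(V)-b(v)\bigr)\phi''(v)\,dv\le0 .$$

For $L\le\log37$ and $j\in\{1,2\}$, the function $\phi(v)=e^{-\varepsilon v}(L-v)^{k-j}$ is log-convex on $[0,L)$. It is also increasing, since $\varepsilon L<1-k$.

Taking $j=1$ in (4.4) shows that $F_k(X;\sigma)$ is non-increasing on $(N_0,N]$. (If $k=0$, it is a step function whose only jump there is downward.) By (b), it is non-negative on that interval.

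Taking $j=2$ shows that
$$\Phi(L)=\sum_{n<N}\mu(n)n^{-\sigma}(L-\log n)^k$$
is convex on $[\log N,\log N_1]$. To bound $\Phi'(\log N)$, put $\chi(t)=e^{\varepsilon t}t^{k-1}$. On $(0,3.5]$, (4.1) gives
$$\chi\le1.53/t,\qquad0\le-\chi'\le\chi/t,\qquad\chi''\le2\chi/t^2.$$
So $1.53/t-\chi(t)$ is non-negative, non-increasing and convex. Applying (4.4) to it, with $t=\log N-v$, we get
$$-N^\varepsilon\Phi'(\log N)\le1.53\,kJ_N\le0.176J_N,\qquad J_N=-\sum_{n<N}\frac{\mu(n)}{n\log(N/n)}.$$
Here $J_{14}\approx1.4158$ and $J_{33}\approx1.1037$.

For $X=Ne^t\in(N,N_1]$ we have $t<1$, and therefore
$$F_k(X;\sigma)\ge\Phi(L)+N^{-\sigma}t^k\ge F_k(N;\sigma)+N^{-\varepsilon}t\left(\frac{(\log(N_1/N))^{-0.885}}N-0.176J_N\right).$$
The bracket exceeds $0.304-0.250$ for $N=14$ and $0.206-0.195$ for $N=33$. This completes Step 2. By monotonicity, (b) implies (a) in the box (4.1).

### Step 3: conclusion

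By Lemma 6, $(k,\sigma)=(k_0,1)$ satisfies (b). So does $(0,1.08)$, because (4.2) gives
$$N^\varepsilon F_0(N;\sigma)\ge m(N-1)+\varepsilon\check m(N),\tag{4.5}$$
and $\check m(14),\check m(33)>0.99$. Both points lie in the box, so both satisfy (a). By monotonicity, (a) holds at every point outside the box with $k\ge0$ and $\sigma\ge1$. This proves the equivalence.

The claims about $k_0$ follow from Lemma 6, monotonicity and (2.8). For the claim about $\sigma_0$, (4.2) shows that $14^\varepsilon F_0(14;\sigma)$ is strictly increasing in $\varepsilon\ge0$. It vanishes at $\varepsilon\approx0.0676$. By (4.5), $F_0(33;\sigma)>0$ as soon as $\varepsilon\ge0.064$. ∎

## 5. Proof of Theorem 2

### Part (i)

We first show that $F_k(X)\le kL^{k-1}$ for $k=1+\eta$ with $\eta=0.05$. By (2.7),
$$L^\eta-\frac{F_k(X)}k=\eta\int_0^L(1-b(v))(L-v)^{\eta-1}dv.\tag{5.1}$$
If $L\le1$, the integrand is non-negative. Let $L>1$. By (2.1) and (2.3),
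$$1-b(v)\ge(1-v)^+-\kappa(v),\qquad\kappa(v)=\min(0.00303,\,0.162/v^2).$$
We have $v\kappa(v)\le0.0222$ and $\int_0^\infty\kappa\le0.0444$. Also
$$L^{\eta-1}\le(L-v)^{\eta-1}\le L^{\eta-1}+\frac vL(L-v)^{\eta-1}.$$
So (5.1) is at least $L^{\eta-1}(\eta/2-0.0444\eta-0.0222)>0$.

Applying (2.7) to this bound, to (2.1) and to (2.5), we obtain for all real $k\ge1$ and $Y>1$
$$0.974\,k\log^{k-1}(Y/5)\,\mathbf 1_{Y>5}\le F_k(Y)\le c_kk\log^{k-1}Y.$$
Now (2.8) gives the first assertion.

For (1.2), put $\varepsilon=\sigma-1$ and $\Lambda_j=\mu*\log^j$. The recursion $\Lambda_{j+1}=\Lambda_j\log+\Lambda_j*\Lambda$ and (2.4) give, by induction, $\Lambda_j\ge0$ and $\sum_{n\le x}\Lambda_j(n)/n\le\log^jx$.

If $q=1$, then $n^\varepsilon g(n)=\sum_{j\ge0}\varepsilon^j\Lambda_j(n)/j!$. Hence $\sum_{n\le x}n^{\varepsilon-1}g(n)\le x^\varepsilon$, and partial summation gives $G(X)\le1+\varepsilon L$. For general $q$, the function $g$ is the convolution of the previous one with $n^{-\varepsilon}\mathbf 1_{n\mid q^\infty}$. So
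$$G(X)\le\prod_{p\mid q}(1-p^{-\sigma})^{-1}(1+\varepsilon L).$$
This is (1.2) for $k=1$. For $k>1$, use $T_k(X)=k(k-1)\int_0^LG(e^v)(L-v)^{k-2}dv$.

### Three tools

Write $G=G(X)$ and $S_k=S_k(X)$. Since $0\le g(n)\le g(d)$ for $d\mid n$, the function $\nu=g*\Lambda-g\log$ satisfies
$$0\le\nu\le g*\Lambda .$$
The inequality $\nu\ge0$ is the classical device for bounding sums of non-negative multiplicative functions; see Hall [Ha].

**A sieve inequality.** For a function $r\ge0$, always taken to vanish on $(0,1]$, put
$$\mathcal Pr(Y)=\sum_n\frac{\Lambda(n)}nr(Y/n),\qquad\mathcal Hr(Y)=r(Y)\log Y+\mathcal Pr(Y).$$
Writing $L=\log(X/d)+\log d$ and using $\nu\ge0$, we get
$$L\sum_d\frac{g(d)}dr(X/d)\le\sum_d\frac{g(d)}d\,\mathcal Hr(X/d).\tag{5.2}$$

**An identity comparing different orders.** From $\mu f=\mu*g$ and $\mu\log=-\mu*\Lambda$ we get $-\mu f\log=\mu*\nu$. Hence
$$E(Y):=-\sum_{n<Y}\frac{\mu(n)f(n)\log n}n=\sum_d\frac{\nu(d)}dF_0(Y/d)\ge-\sum_d\frac{g(d)}d\,\mathcal PF_0^-(Y/d).\tag{5.3}$$
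For $k>0$ and $0<y\le1$, let $I(y)=\int_0^1t(1-t+ty)^{k-2}dt$. Then $\int_0^1I=1/k$. Differentiating $\frac{1-y^k}{1-y}=k\int_0^1(1-t+ty)^{k-1}dt$ shows that
$$y-y^k=k(k-1)(1-y)\int_0^yI.\tag{5.4}$$
Put $y=1-(\log n)/L$, multiply by $L\mu(n)f(n)/n$, and sum over $n<X$. This gives the first identity below, and the second is immediate:
$$L^{1-k}S_k-S_1=k(k-1)\int_0^1I(y)E(X^{1-y})\,dy,\qquad LS_0-S_1=-E(X).\tag{5.5}$$

**Positivity for general weights.** *Suppose that $W(t)=\int_0^tw$, where $t^{1-k_0}w(t)$ is non-negative and non-decreasing on $(0,L]$. Then*
$$\sum_{n<Y}\frac{\mu(n)}nW\Bigl(\log\frac Yn\Bigr)\ge0\qquad(Y\le X).\tag{5.6}$$
To see this, put $\rho(t)=\frac{\sin\pi k_0}\pi\int_0^t(t-s)^{-k_0}w(s)\,ds$. The substitution $s=tx$ shows that $\rho$ is non-negative and non-decreasing. With $\rho(0^-)=0$, Abel's inversion formula gives
$$W(t)=\int_0^t(t-s)^{k_0-1}\rho(s)\,ds=\frac1{k_0}\int_{[0,t]}(t-s)^{k_0}d\rho(s).$$
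So the sum in (5.6) equals $k_0^{-1}\int F_{k_0}(Ye^{-s})\,d\rho(s)$, which is non-negative by Theorem 1.

### Part (ii)

The bound $R_k\le c_kk$ for $k\ge1$ follows from (i), since $T_k(X)\le kGL^{k-1}$.

**Lower bound for $k=1$.** Take $r(y)=1/y$ for $y>1$. We have $\check m(y)=\log y$ on $[1,2]$. With (2.4) and (2.5), this gives for all $y>1$
$$\check m(y)\ge0.97(1-r(y)),\qquad0.97\,\mathcal Hr(y)\le0.97\,\frac{\log y+\psi(y)}y\le2\check m(y).$$
By (2.8) and (5.2), $L(0.97G-S_1)\le2S_1$. That is, $R_1\ge\vartheta$.

**Lower bound for $k>1$.** We claim that $y^{2/3}I(y)$ is non-decreasing. This is clear for $k\ge2$. For $1<k<2$, the quantity $-yI'(y)/I(y)$ is $2-k$ times the mean of $z=ty/(1-t+ty)$ with respect to the measure
$$t(1-t+ty)^{k-2}dt=y^{k-1}\,z\,\bigl(y+z(1-y)\bigr)^{-k-1}dz\qquad(0\le z\le1).$$
This measure is $z\,dz$ times a non-increasing function of $z$. So the mean is at most $2/3$, which proves the claim.

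Since $2/3<1-k_0$, (5.6) applies to $W(t)=\int_0^{t/L}I$. It gives $\int_0^1I(y)F_0(YX^{-y})\,dy\ge0$ for $Y\le X$. By (5.3), (5.5) and $\nu\ge0$,
$$R_k\ge R_1\qquad(k\ge1).\tag{5.7}$$

**Lower bound for $k_0\le k<1$.** The case $k=k_0$ is in Theorem 1. Otherwise, use (2.7) to express both $S_k$ and $S_1$ in terms of $S_{k_0}\ge0$. Since $(L-v)^{k-1}\ge L^{k-1}$,
$$R_k\ge\frac{\Gamma(k+1)\Gamma(1-k_0)}{\Gamma(k-k_0)}R_1\ge(k-k_0)R_1 .$$
The last step uses $\Gamma(k+1)\Gamma(1-k_0)\ge\Gamma(k+1-k_0)\Gamma(1)$, which follows from log-convexity.

**Upper bound for $0\le k\le1$.** Let $r_1(t)$ equal $0$, $0.2/t$, $1.1/t$ and $1/(2\sqrt t)$ on $(0,5)$, $[5,13)$, $[13,31)$ and $[31,\infty)$ respectively. Put
$$r(t)=r_1(t)+\mathbf 1_{\log t\ge22}\min\Bigl(\frac{0.0131}{\log t},\frac{363}{\log^2t}\Bigr).$$
Then $F_0^-\le r$, by (2.2), (2.3) and the values of $m$ up to 30. Also $tr(t)$ is non-decreasing, so $x\mapsto r(Y/x)/x$ is non-increasing. Partial summation with $\psi(x)\le1.04x$ gives
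$$\mathcal PF_0^-(Y)\le1.04\int_1^\infty r(t)\frac{dt}t\le1.04\,(0.254+0.107)<0.38 .$$
By (5.3), $E(Y)\ge-0.38G$ for $Y\le X$. Now (5.5) gives $R_k\le R_1+0.38(1-k)$, and $R_1\le c$.

**Lower bound for $k=0$.** The table in §2, (2.2) and (2.3) give $F_0^-(Y)\log Y\le0.22$. Hence $\mathcal HF_0^-\le0.6$. By (2.8) and (5.2), $LS_0\ge-0.6G$. ∎

## 6. Proof of Theorem 3

Implied constants may depend on $k$ but not on $f$. We use the prime number theorem in the form $a(v)\ll(1+v)^{-3}$ and $\int_0^\infty a=1$.

If $r(y)\ll(\log2y)^{-\alpha}$ for some $\alpha>1$, then $\mathcal Pr$ and $\mathcal Hr$ are bounded, by Chebyshev's bound on dyadic intervals. So (5.2) gives
$$\sum_d\frac{g(d)}dr(X/d)\ll_r\frac G{1+L}.\tag{6.1}$$

**The case $k\ge1$.** Apply (6.1) to $r_0(y)=|\check m(y)-1|\,\mathbf 1_{y>1}$. This gives $S_1=G\,(1+O(1/(1+L)))$. For $k>1$, (2.7) then gives
$$S_k-T_k(X)\ll G\int_0^L\frac{(L-v)^{k-2}}{1+v}\,dv=o(GL^{k-1}).$$
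Together with (5.7) and $T_k(X)\le kGL^{k-1}$, this proves $1-o(1)\le R_k\le k+o(1)$ and $S_k\sim T_k(X)$.

**The case $0<k<1$.** Splitting the integral in (2.6) at its midpoint gives
$$F_k(Y)=k\log^{k-1}Y+O(\log^{k-2}Y)\qquad(Y\ge2).$$
So for $L\ge1$ and all $d<X$, we have $F_k(X/d)\ge kL^{k-1}-O(\log^{k-2}(2X/d))$. By (2.8) and (6.1), $R_k\ge k-O(L^{-k})$.

For the upper bound, note that $I$ is decreasing and that $\int_0^yI\ll y^k$ by (5.4). Hence $I(y)\ll y^{k-1}$. Split the integral in (5.5) at $y=1/L$. Since $E\ge-0.38G$, the first part is at least $-O(GL^{-k})$. By the second mean value theorem and (5.3), the second part equals
$$\frac{I(1/L)}L\sum_d\frac{\nu(d)}d\bigl(\check m(Y_1/d)-\check m(Y_2/d)\bigr)$$
for $Y_1=X/e$ and some $Y_2\le Y_1$. The bracket is at least $-r_0(Y_1/d)-r_0(Y_2/d)$. Since $0\le\nu\le g*\Lambda$ and $\mathcal Pr_0$ is bounded, this part is also at least $-O(GL^{-k})$. As $k(k-1)<0$, we conclude that $R_k\le1+O(L^{-k})$.

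**Sharpness for $k>0$.** Take $f=f_{q,1}$. If $q=1$, then $G=1$ and $S_k\sim kL^{k-1}$, so $R_k\to k$. If $q=\prod_{p<X}p$, then $S_k=L^k$ and $G\sim L$, so $R_k\to1$.

**The case $k=0$.** Both $\mathcal PF_0^-(Y)$ and $\mathcal HF_0^-(Y)$ tend to $A$ as $Y\to\infty$. Indeed, for fixed $Z$, the terms with $n>Y/Z$ tend to $\int_1^Zm^-(t)\,dt/t$ by the prime number theorem, and the other terms contribute $O(\log^{-2}Z)$.

By (5.2), (5.3) and (5.5),
$$-\sum_d\frac{g(d)}d\,\mathcal HF_0^-(X/d)\le LS_0\le S_1+\sum_d\frac{g(d)}d\,\mathcal PF_0^-(X/d).$$
By (6.1), the terms with $X/d\le Z$ contribute $O_Z(G/L)$. Hence $-A-o(1)\le R_0\le1+A+o(1)$.

For sharpness, fix $Z$ and a sign $\pm$. Let $q$ be the product of the primes $p\in(X/Z,X)$ with $\pm F_0(X/p)>0$, and take $f=f_{q,1}$. For $X>Z^2$, the only non-zero terms in (2.8) have $d=1$ or $d=p\mid q$. So $G\to1$, and the prime number theorem gives
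$$LS_0=LF_0(X)+L\sum_{p\mid q}\frac{F_0(X/p)}p\longrightarrow\pm\int_1^Zm^\pm(t)\frac{dt}t .$$
Finally let $Z\to\infty$. Since $\int_1^\infty m(t)\,dt/t=1$, the two limits tend to $1+A$ and $-A$. ∎

## References

[CH] A. Chirre and H. A. Helfgott, *Optimal bounds for sums of bounded arithmetic functions*, arXiv:2511.14736.

[D1] F. Daval, *Explicit conversions between summatory functions of the Möbius function*, Comb. Number Theory 14 (2025), 163–188; arXiv:2006.01295.

[D2] F. Daval, *Sur la somme de Möbius $\sum_{n\le x}\mu(n)n^{-s}$ autour de $s=1$ et des sommes dérivées, première étude*, arXiv:2404.15520.

[Ha] R. R. Hall, *Halving an estimate obtained from Selberg's upper bound method*, Acta Arith. 25 (1974), 347–351.

[He] H. A. Helfgott, *Minor arcs for Goldbach's problem*, arXiv:1205.5252, §2.

[R1] O. Ramaré, *Some elementary explicit bounds for two mollifications of the Moebius function*, Funct. Approx. Comment. Math. 49 (2013), 229–240.

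[R2] O. Ramaré, *Explicit estimates on several summatory functions involving the Moebius function*, Math. Comp. 84 (2015), 1359–1387; corrigendum, ibid. 88 (2019), 2383–2388.

[RS] J. B. Rosser and L. Schoenfeld, *Approximate formulas for some functions of prime numbers*, Illinois J. Math. 6 (1962), 64–94.

[RZ] O. Ramaré and S. Zuniga-Alterman, with an appendix by M. Balazard, *Möbius function and primes: an identity factory with applications*, arXiv:2312.05138.

[Z] S. Zuniga-Alterman, *A recurrence in logarithmic Möbius sums with coprimality conditions via Euler–Maclaurin*, arXiv:2610.17720.
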